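\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of regularity for the multiphase vectorial Bernoulli problem]
{A direct proof of regularity for the multiphase vectorial Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siclari and Velichkov showed that minimizers of the multiphase vectorial Bernoulli functional are locally Lipschitz, have no triple points, and have $C^{1,\eta}$ free boundaries wherever two phases meet. We give a simpler proof. The free boundary is treated by a single excess decay estimate, obtained from first variations and valid at one-phase, two-phase and branching points. We use no viscosity solutions, no boundary Harnack principle, and no earlier regularity theorem for Bernoulli problems.
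\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be bounded and open. We consider vector-valued maps on $D$ whose components are divided into groups, called phases. Different phases cannot overlap, and each of them pays for its Dirichlet energy and for the volume it occupies. Our aim is a direct proof of the regularity theorem of Siclari and Velichkov \cite{SV} for the minimizing configurations.

\subsection{Setting of the problem}
Write $\R^k=\R^{k_1}\times\dots\times\R^{k_n}$, and let $\Sigma\subset\R^k$ be the closed set of vectors with at most one non-zero block. Denote by $H^1(D,\Sigma)$ the set of maps $V=(V_1,\dots,V_n)\in H^1(D,\R^k)$ with values in $\Sigma$ almost everywhere. Given $\Lambda_1,\dots,\Lambda_n>0$ and $g\in H^1(D,\Sigma)$, we set
\[
J(V):=\int_D|\nabla V|^2+\sum_{j=1}^n\Lambda_j\,|\{V_j\neq0\}|
\]
and study the problem
\begin{equation}\label{prob}
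\min\big\{J(V):\ V\in H^1(D,\Sigma),\ V-g\in H^1_0(D,\R^k)\big\}.
\end{equation}
For a minimizer $U$ we put $\Omega_j:=\{U_j\ne0\}$ and $\Gamma_j:=\partial\Omega_j\cap D$. For $i\neq j$, the set $\Gamma_i\cap\Gamma_j$ consists of two-phase points, near which the two phases fill the space, and of branching points, where a gap opens between them. We shall not have to distinguish the two kinds.

\subsection{A short review of the literature}
The scalar problems with one and two phases go back to Alt and Caffarelli \cite{AC} and to Alt, Caffarelli and Friedman \cite{ACF}. Regularity at branching points was proved by Spolaor and Velichkov \cite{SpV} in the plane, and by De Philippis, Spolaor and Velichkov \cite{DSV} in every dimension. The proof in \cite{DSV} develops the viscosity method of De Silva \cite{DS}: a partial Harnack inequality gives compactness, and the limits solve a transmission problem or a two-membrane problem. According to \cite{DSV}, a variational linearization for the scalar problem was also pursued by Andersson, Shahgholian and Weiss, in a manuscript that we have not seen.

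For a single vectorial phase, the flat free boundaries were studied in \cite{CSY,KL,MTV1,MTV2} by reduction to a scalar problem, and in \cite{DT} by a viscosity argument. A recent proof of the Lipschitz bound in that setting avoids monotonicity formulas \cite{DHN}, but its authors note that it does not seem to extend to two phases with different weights. Multiphase shape optimization problems with volume terms were studied in \cite{BV}.

Problem \eqref{prob} is treated in \cite{SV}, which is the closest work to ours and contains the only earlier proof of Theorem \ref{main} known to us. There, the Lipschitz bound and the absence of triple points come from the multiphase monotonicity formula and an iteration over scales. Near $\Gamma_i\cap\Gamma_j$ the phases are shown to be Reifenberg flat, with the help of \cite{DT}, and hence to be NTA domains. The boundary Harnack principle then leads to a scalar two-phase problem with H\"older coefficients. The conclusion rests on an adaptation of \cite{DSV} to such coefficients.

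\subsection{The main result}
We prove the following statement, which is \cite[Theorem 1.2]{SV}.

\begin{theorem}\label{main}
Problem \eqref{prob} has a solution for every $g\in H^1(D,\Sigma)$. Every solution $U$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $U$ is locally Lipschitz continuous in $D$.
\item No point belongs to three of the sets $\Gamma_1,\dots,\Gamma_n$.
\item If $x_0\in\Gamma_i\cap\Gamma_j$ with $i\ne j$, then $\Gamma_i\cap B_r(x_0)$ and $\Gamma_j\cap B_r(x_0)$ are $C^{1,\eta}$ graphs for some $r>0$. The exponent $\eta>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

Besides textbook material, we use three classical results, each stated where it is needed: the two-phase Alt--Caffarelli--Friedman inequality, the Faber--Krahn inequality on the sphere, and the $C^{1,1/2}$ estimate for the Signorini problem. Nothing from \cite{SV}, \cite{DT} or \cite{DSV} is assumed. In particular, the scalar theorem \cite[Theorem 1.1]{DSV} is reproved along the way.

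For (i), we combine non-degeneracy with the Alt--Caffarelli--Friedman inequality, as in \cite{SV}. The iteration of that paper is replaced by one observation: if $v_1v_2=0$, then the product of the averages of $v_1$ and $v_2$ is minus their covariance. Claim (ii) is read off from the blow-up limits.

For (iii), we follow the scheme of De Giorgi and Allard \cite{All} for minimal surfaces, and show that an $H^1$ distance from flat solutions decays. Since this distance controls the gradient, compactness only requires integrating along vertical segments. The limit problem is the one found in \cite{DSV}, together with a Dirichlet problem for the remaining components, so vector values cause no extra work. The main point is to use the domain variation generated by the truncated height function. It gives one inequality, \eqref{key}, which yields both the strong convergence of the gradients and the complementarity condition of the limit problem. Finally, the Weiss formula plays the role of the Hardt--Simon inequality \cite{HS}: it forces the limit to vanish at the origin, so that no uniform convergence is needed.

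Section \ref{sec2} contains existence, non-degeneracy and the Lipschitz bound. Section \ref{sec3} deals with the Weiss formula, blow-ups and triple points. The excess decay and (iii) are proved in Section \ref{sec4}.

\medskip
\noindent\textbf{Notation.} We write $x=(x',x_d)$, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_d>0\}$, $B_r'=B_r\cap\{x_d=0\}$ and $\omega_d=|B_1|$. The gradient $\nabla U_j$ is a $k_j\times d$ matrix, and $A:B$ is the scalar product of matrices. The measure of integration is omitted.

\section{Existence, non-degeneracy and Lipschitz continuity}\label{sec2}

\subsection{Existence}

\begin{proposition}\label{exist}
Problem \eqref{prob} has a solution.
\end{proposition}

\begin{proof}
By the Poincar\'e inequality, a minimizing sequence is bounded in $g+H^1_0(D,\R^k)$. A subsequence converges weakly in $H^1$ and almost everywhere. The limit is admissible because $\Sigma$ is closed. It is a minimizer by the lower semicontinuity of the Dirichlet integral and Fatou's lemma.
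\end{proof}

From now on $U$ is a minimizer. We only use perturbations with compact support, so the word may be understood in this local sense. We can then assume $d\ge2$: by Fubini's theorem, a minimizer in one dimension remains a minimizer when a dummy variable is added.

\subsection{Non-degeneracy and Lipschitz continuity}
We begin with competitors that shrink one phase. Let $v=|U_j|$, and let $\tilde v\in H^1(D)$ satisfy $0\le\tilde v\le v$, with $\tilde v=v$ outside a compact set. Put $\Theta=U_j/v$ on $\Omega_j$ and $\Theta=0$ elsewhere. Replacing $U_j$ by $\tilde v\Theta$ is admissible, and $|\nabla(\tilde v\Theta)|^2=|\nabla\tilde v|^2+\tilde v^2|\nabla\Theta|^2$ a.e.\ in $\Omega_j$. Since $\tilde v\le v$, minimality gives
\begin{equation}\label{inmin}
\int_D|\nabla v|^2+\Lambda_j|\{v>0\}|\le\int_D|\nabla\tilde v|^2+\Lambda_j|\{\tilde v>0\}|.
\end{equation}
The next lemma uses the truncation familiar from perimeter estimates for shape subsolutions \cite{Bu,MTV2}.

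\begin{lemma}\label{sub}
For every unit vector $e$ and every non-negative $\phi\in C_c^\infty(D)$,
\begin{equation}\label{inward}
\int_D\nabla|U_j|\cdot\nabla\phi\le\sqrt{\Lambda_j}\int_{\Omega_j}\partial_e\phi .
\end{equation}
Moreover, $|U_j|$ is subharmonic, and so are $u^+$ and $u^-$ for every scalar component $u$ of $U$.
\end{lemma}

\begin{proof}
For $t>0$ let $A_t=\{0<v\le t\phi\}$ and $F_t=\{v>t\phi\}$. By \eqref{inmin} with $\tilde v=(v-t\phi)^+$,
\[
2\sqrt{\Lambda_j}\int_{A_t}\partial_ev\le\int_{A_t}\big(|\nabla v|^2+\Lambda_j\big)\le-2t\int_{F_t}\nabla v\cdot\nabla\phi+O(t^2).
\]
As $\min\{v,t\phi\}$ has compact support, $\int_{A_t}\partial_ev=-t\int_{F_t}\partial_e\phi$. Dividing by $2t$ and letting $t\to0$ we get \eqref{inward}. Adding the inequalities for $e$ and $-e$ shows that $|U_j|$ is subharmonic.

Replacing $u$ by $(u^+-t\phi)^+-u^-$ enlarges no phase. Hence $\int|\nabla u^+|^2\le\int|\nabla(u^+-t\phi)|^2$ for all $t>0$, and $u^+$ is subharmonic. The same argument applies to $u^-$.
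\end{proof}

A non-negative subharmonic function is locally bounded, and every point is a Lebesgue point of it. We may therefore define $U$, and with it $\Omega_j$, at every point of $D$ through Lebesgue values. Non-degeneracy is due to \cite{AC}; the short iteration below is in the spirit of \cite{DaT}.

\begin{proposition}[Non-degeneracy]\label{nondeg}
There is $\kappa=\kappa(d,\Lambda_j)>0$ such that $\sup_{B_r(x)}|U_j|\ge\kappa r$ whenever $x\in\overline{\Omega_j}$ and $B_r(x)\Subset D$.
\end{proposition}

\begin{proof}
By approximation we may assume that $x=0\in\Omega_j$. Let $m(r)=r^{-1}\sup_{B_r}v$. Taking $\tilde v(y)=\min\{v(y),\,m(r)(2|y|-r)^+\}$ in $B_r$, we obtain from \eqref{inmin} that $\Lambda_j|\Omega_j\cap B_{r/2}|\le4m(r)^2|B_r|$. By subharmonicity,
\[
m(r/4)\le\frac Cr\fint_{B_{r/2}}v\le C_0\,m(r)^3 .
\]
If $m(r)\le C_0^{-1/2}$, then $m(4^{-i}r)\le C_0^{-1/2}$ for all $i\ge0$, and so $v(0)=0$. This is a contradiction.
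\end{proof}

We need the Alt--Caffarelli--Friedman inequality in the following form \cite{ACF,CJK}. That continuity need not be assumed is shown in \cite{V}.

\begin{theorem}\label{acf}
Let $v_1,v_2\in H^1(B_R)$ be non-negative and subharmonic, with $v_1v_2=0$ a.e. Then
\[
\prod_{i=1}^2\frac1{r^2}\int_{B_r}\frac{|\nabla v_i|^2}{|x|^{d-2}}\le C\qquad\text{for }0<r\le R/2,
\]
where $C$ depends only on $d$, $R$ and an upper bound for the norms $\|v_i\|_{L^2(B_R)}$.
\end{theorem}

Under these assumptions, let $\bar v_i=\fint_{B_r}v_i$. Since $v_1v_2=0$, the Poincar\'e inequality gives
\begin{equation}\label{cov}
\bar v_1\bar v_2=-\fint_{B_r}(v_1-\bar v_1)(v_2-\bar v_2)\le Cr^2\prod_{i=1}^2\Big(\fint_{B_r}|\nabla v_i|^2\Big)^{1/2}\le Cr^2 .
\end{equation}
The second case of the next proof follows the known argument for a single sign-changing phase \cite{ACF,BHP}.

\begin{proposition}[Lipschitz continuity]\label{lip}
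$U$ is locally Lipschitz in $D$. Each $\Omega_j$ is open, and $U_j$ is harmonic in $\Omega_j$.
\end{proposition}

\begin{proof}
Let $u$ be a scalar component of $U_j$ or of $-U_j$, and let $K\subset D$ be compact. We claim that
\begin{equation}\label{growth}
\fint_{B_r(y)}u^+\le Cr\qquad\text{whenever $y\in K$, $u(y)\le0$ and $r<\tfrac16\dist(K,\partial D)$.}
\end{equation}
All balls in the two cases below are centered at $y$.

\emph{Case 1: $B_r$ meets $\Omega_i$ for some $i\ne j$.} Then $\sup_{B_{2r}}|U_i|\ge\kappa r$, and so $\fint_{B_{3r}}|U_i|\ge cr$ by subharmonicity. Now \eqref{growth} follows from \eqref{cov} for $u^+$ and $|U_i|$ in $B_{3r}$.

\emph{Case 2: $B_r$ meets no other phase.} For $\rho\le r$ we may replace $u$ in $B_\rho$ by its harmonic extension $h$. This gives $\fint_{B_\rho}|\nabla(u-h)|^2\le\Lambda_j$, hence $\fint_{B_\rho}|u-h|\le C\rho$. By the mean value property of $h$, we get $|\fint_{B_\rho}u-\fint_{B_{\rho/2}}u|\le C\rho$. Summing over dyadic radii,
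\[
\fint_{B_r}u^+-\fint_{B_r}u^-\le u(y)+Cr\le Cr .
\]
By \eqref{cov}, the product of these two averages is at most $Cr^2$. This proves \eqref{growth}.

By subharmonicity, \eqref{growth} yields $u^+(x)\le C|x-y|$ for $x$ close to $y$, uniformly for $y\in K\cap\{u\le0\}$. Thus $\{u>0\}$ is open, and so is $\Omega_j$. Perturbations of $U_j$ supported in $\Omega_j$ are admissible and add no volume, so $U_j$ is harmonic there. Finally, let $u(x)>0$ and $\rho=\dist(x,\{u\le0\})$. If $\rho$ is small, then $0<u\le C\rho$ in $B_\rho(x)$, and the interior gradient estimate gives $|\nabla u(x)|\le C$. Otherwise the same bound follows from the local boundedness of $u$. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we conclude that $\nabla U\in L^\infty_{\rm loc}(D)$.
\end{proof}

\section{The Weiss formula and blow-ups}\label{sec3}

\subsection{Weiss monotonicity formula}
For $x\in\bigcup_j\Gamma_j$ let $I(x)=\{j:x\in\Gamma_j\}$. We say that a set of indices $I$ is \emph{isolated} in a ball $B\Subset D$ if $\Gamma_i\cap\Gamma_j\cap B=\emptyset$ for all $j\in I$ and $i\notin I$. For instance, $I(x)$ is isolated in small balls centered at $x$.

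Suppose that $I$ is isolated in $B$, and let $\xi\in C_c^\infty(B,\R^d)$. Near the support of $\xi$, the phases in $I$ are at a positive distance from the others. So, for small $|t|$, we may compose the $U_j$ with $j\in I$ with $(\mathrm{id}+t\xi)^{-1}$ and leave the others unchanged. Differentiating $J$ at $t=0$ gives
\begin{equation}\label{stat}
\sum_{j\in I}\int_{\Omega_j}\Big[\big(|\nabla U_j|^2+\Lambda_j\big)\dive\xi-2\,\nabla U_j:(\nabla U_j\nabla\xi)\Big]=0 .
\end{equation}
By approximation, \eqref{stat} holds for Lipschitz fields $\xi$ with compact support in $B$.

Next, let $V$ be Lipschitz and harmonic in $\{V\neq0\}$. For a cut-off function $\phi$, the map $\phi V$ belongs to $H^1_0(\{V\ne0\})$, so $\int\nabla V:\nabla(\phi V)=0$. Radial cut-offs give
\begin{equation}\label{outer}
\int_{B_r}|\nabla V|^2=\int_{\partial B_r}V\cdot\partial_rV\qquad\text{for a.e. }r .
\end{equation}
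Following Weiss \cite{W}, we define
\[
\Phi_I(x,r):=\sum_{j\in I}\bigg[\frac1{r^d}\int_{\Omega_j\cap B_r(x)}\big(|\nabla U_j|^2+\Lambda_j\big)-\frac1{r^{d+1}}\int_{\partial B_r(x)}|U_j|^2\bigg].
\]

\begin{proposition}\label{weiss}
Let $0\in\bigcup_j\Gamma_j$ and let $I$ be isolated in $B_R$. Then $\Phi_I(0,0^+)$ exists, is finite, and
\begin{equation}\label{mono}
\Phi_I(0,r)-\Phi_I(0,0^+)=2\sum_{j\in I}\int_{B_r}\frac{|y\cdot\nabla U_j-U_j|^2}{|y|^{d+2}}\qquad\text{for }0<r<R .
\end{equation}
\end{proposition}

\begin{proof}
Write $U_I=(U_j)_{j\in I}$ and $F=\sum_{j\in I}\chi_{\Omega_j}(|\nabla U_j|^2+\Lambda_j)$. Testing \eqref{stat} with $\xi=\phi(|y|)y$ and using \eqref{outer}, we find for a.e.\ $r$
\[
r\int_{\partial B_r}F-d\int_{B_r}F=2\int_{\partial B_r}\big(r|\partial_rU_I|^2-U_I\cdot\partial_rU_I\big).
\]
Hence $\partial_r\Phi_I=2r^{-d-2}\int_{\partial B_r}|r\partial_rU_I-U_I|^2$. Moreover, $\Phi_I$ is bounded because $U$ is Lipschitz and $U(0)=0$.
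\end{proof}

\subsection{Blow-up limits}
Set $s_1=1$ and $s_2=-1$.

\begin{definition}\label{flatsol}
Let $I=\{1\}$ or $I=\{1,2\}$. A \emph{flat solution} $P=(P_j)_{j\in I}$ is determined by a unit vector $\nu$, a number $p\ge0$, and vectors $b_j\in\R^{k_j}$ with $|b_j|^2=\Lambda_j+p$, through
\[
P_j(y)=\chi_{H_j}(y)\,(y\cdot\nu)\,b_j,\qquad H_j=\{y:\ s_j\,y\cdot\nu>0\}.
\]
When $I=\{1\}$ we require $p=0$.
\end{definition}

The relation between $b_j$ and $p$ allows us to complete the square:
\begin{equation}\label{square}
|\nabla U_j|^2+\Lambda_j=|\nabla U_j-b_j\otimes\nu|^2+2\,b_j\cdot\partial_\nu U_j-p .
\end{equation}

\begin{remark}
The integral of $\partial_\nu U_j$ depends only on the boundary values. So, for $n=2$, \eqref{square} shows that every flat solution with $I=\{1,2\}$ is a minimizer. Thus all values $p\ge0$ occur in blow-ups, as in \cite{DSV}, and not only the value $p=0$ that appears in \cite[Proposition 3.7]{SV}.
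\end{remark}

We recall the Faber--Krahn inequality on the sphere \cite{Sp,FH}, in the case of the hemisphere.

\begin{theorem}\label{fk}
If $v\in H^1(\Sph)$ is not zero and $\int|\nabla_{\Sph}v|^2\le(d-1)\int v^2$, then $\{v\ne0\}$ has at least half the measure of $\Sph$.
\end{theorem}

The use of Theorem \ref{fk} below follows \cite{SV}, and the argument identifying the two half-spaces is taken from \cite[Lemma 2.2]{DSV}.

\begin{proposition}\label{blow}
Let $x\in\bigcup_j\Gamma_j$ and $I=I(x)$. Then $I$ has at most two elements, and
\begin{equation}\label{dens}
\Phi_I(x,0^+)\ge\frac{\omega_d}2\sum_{j\in I}\Lambda_j .
\end{equation}
If $I=\{1,2\}$, there is a flat solution $P$ such that, along some sequence $r\to0$, the maps $U_j^r(y)=U_j(x+ry)/r$, $j=1,2$, satisfy
\begin{equation}\label{bconv}
U^r_j\to P_j\ \text{locally uniformly},\qquad\nabla U^r_j\to\nabla P_j\ \text{ and }\ \chi_{\{U^r_j\ne0\}}\to\chi_{H_j}\ \text{ a.e.}
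\end{equation}
\end{proposition}

\begin{proof}
Along a sequence $r\to0$, each $U^r_j$ with $j\in I$ converges to a Lipschitz map $V_j$, locally uniformly and weakly in $H^1_{\rm loc}$. The sets $\{V_j\neq0\}$ are pairwise disjoint, and $V_j$ is harmonic in $\{V_j\ne0\}$. By Proposition \ref{nondeg}, $V_j\not\equiv0$. By \eqref{mono} and lower semicontinuity, $V_j$ is one-homogeneous. Then \eqref{outer} gives $\int_{B_1}|\nabla V_j|^2=\int_{\Sph}|V_j|^2$, and in polar coordinates
\begin{equation}\label{rayl}
\int_{\Sph}\big|\nabla_{\Sph}|V_j|\big|^2\le\int_{\Sph}|\nabla_{\Sph}V_j|^2=(d-1)\int_{\Sph}|V_j|^2 .
\end{equation}
By Theorem \ref{fk}, each $\{V_j\neq0\}$ fills at least half of $B_1$. So $I$ has at most two elements, and \eqref{dens} follows by lower semicontinuity.

Let $I=\{1,2\}$, and choose $c>0$ such that $v=|V_1|-c|V_2|$ has zero mean on $\Sph$. By \eqref{rayl}, $\int|\nabla_{\Sph}v|^2\le(d-1)\int v^2$. As $d-1$ is the first non-zero eigenvalue of the sphere, $v$ is linear. So the sets $\{V_j\neq0\}$ are opposite half-spaces $H_j=\{s_j\,y\cdot\nu>0\}$. By odd reflection and homogeneity, $V_j=(y\cdot\nu)b_j$ in $H_j$ for some vector $b_j$.

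On a compact subset of $H_1$, and for small $r$, the map $U_1^r$ is non-zero and harmonic, while $U^r_2$ vanishes. The symmetric statement holds in $H_2$. This gives \eqref{bconv} with $P_j=V_j$. Passing to the limit in \eqref{stat} with $\xi=\psi\nu$, we get $\sum_j(\Lambda_j-|b_j|^2)\int_{H_j}\partial_\nu\psi=0$ for every test function $\psi$. Hence $|b_1|^2-\Lambda_1=|b_2|^2-\Lambda_2=:p$. Passing to the limit in \eqref{inward} with $j=1$ and $e=\nu$, we get $|b_1|\ge\sqrt{\Lambda_1}$, that is, $p\ge0$.
\end{proof}

\section{Regularity at two-phase and branching points}\label{sec4}

\subsection{The excess}
Let $Z=D\setminus(\Omega_1\cup\Omega_2)$, and let $I=\{1\}$ or $I=\{1,2\}$. Motivated by \eqref{square}, we define for a flat solution $P$
\[
E_I(x,r;P):=\frac1{r^d}\sum_{j\in I}\int_{B_r(x)}\bigg(\frac{|U_j-P_j(\cdot-x)|^2}{r^2}+\chi_{\Omega_j}|\nabla U_j-b_j\otimes\nu|^2\bigg)+p\,\frac{|Z\cap B_r(x)|}{r^d}.
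\]
The \emph{excess} $E_I(x,r)$ is the minimum of this quantity over $P$. In this subsection and the next we assume that
\begin{equation}\label{hyp}
x\in\bigcap_{j\in I}\Gamma_j,\qquad I\text{ is isolated in }B_r(x)\Subset D,\qquad|\nabla U|\le L\text{ in }B_r(x).
\end{equation}
In particular $I=I(x)$. Constants depend only on $d$, $k$, the weights $\Lambda_j$, and $L$.

\begin{lemma}\label{flat}
Assume \eqref{hyp}, with $x=0$, and let $E:=E_I(0,r;P)\le1$. There is a constant $C$ such that, for $\delta=CE^{1/(d+2)}r$ and $j\in I$, we have $|b_j|\le C$ and, in $B_{r/2}$,
\[
|U_j-P_j|\le\delta,\qquad U_j\ne0\ \text{ where }s_j\,y\cdot\nu>\delta,\qquad U_j=0\ \text{ where }s_j\,y\cdot\nu\le-\delta .
\]
\end{lemma}

\begin{proof}
Let $r=1$. Since $|U_j|\le L$ in $B_1$ and $E\le1$, we have $|b_j|\le C$. So $U_j-P_j$ is $C$-Lipschitz, and $M=\sup_{B_1}|U_j-P_j|$ satisfies $M^{d+2}\le C\int_{B_1}|U_j-P_j|^2\le CE$. As $|b_j|^2\ge\Lambda_j$, the map $U_j$ does not vanish where $s_j\,y\cdot\nu>M/\sqrt{\Lambda_j}$. If $y\in\Omega_j\cap B_{1/2}$ and $t=-s_j\,y\cdot\nu>0$, then $P_j=0$ in $B_t(y)\subset B_1$. Hence $\kappa t\le M$ by Proposition \ref{nondeg}.
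\end{proof}

\subsection{Decay of the excess}
We use the following estimate for the Signorini problem, due to Athanasopoulos and Caffarelli \cite{AtC}; see also \cite[Chapter 9]{PSU}.

\begin{theorem}\label{sig}
Let $u\in H^1(B_{3/4}^+)$ with $u\ge0$ on $B'_{3/4}$. Suppose that $\int\nabla u\cdot\nabla(v-u)\ge0$ for all $v\in H^1(B^+_{3/4})$ with $v\ge0$ on $B'_{3/4}$ and $v=u$ on $\partial B_{3/4}\cap\{x_d>0\}$. Then
\[
\|u\|_{C^{1,1/2}(B^+_{1/2})}\le C_d\|u\|_{L^2(B^+_{3/4})},\qquad\text{and}\qquad\partial_du\le0,\quad u\,\partial_du=0\quad\text{on }B'_{1/2}.
\]
\end{theorem}

\begin{proposition}[Excess decay]\label{decay}
There are constants $\theta,\e_0\in(0,1)$ such that, if \eqref{hyp} holds and $E_I(x,r)\le\e_0$, then $E_I(x,\theta r)\le\theta^{1/3}E_I(x,r)$.
\end{proposition}

\begin{proof}
We may take $x=0$, $r=4$ and $E_I(0,4)>0$. Consider a sequence of minimizers $U$ satisfying \eqref{hyp}, and of flat solutions $P$ with $\nu=e_d$, such that
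\[
\e^2:=E_I(0,4)=E_I(0,4;P)\to0 .
\]
We omit the index of the sequence and pass to subsequences freely. We will show that
\begin{equation}\label{goal}
\limsup\e^{-2}E_I(0,\rho)\le C\rho^{1/2}\qquad\text{for every }\rho\in(0,1/4),
\end{equation}
with $C$ independent of the sequence. The proposition then follows by contradiction, once $\theta<1/16$ is chosen so that $C(4\theta)^{1/2}<\theta^{1/3}$.

The conclusions of Lemma \ref{flat} hold in $B_2$ with $\delta\to0$. We may assume that $b_j\to\beta_j$ and $p/\e\to\ell\in[0,\infty]$. Put
\[
W_j=U_j-x_db_j,\qquad Q=B_1'\times(-1,1),\qquad Q_j=Q\cap H_j,\qquad S=Q\cap\{|x_d|\le\delta\}.
\]
Sums are over $j\in I$. When $I=\{1\}$, all terms containing $Z$ are to be omitted.

\medskip
\noindent\textbf{Step 1: Compactness.}
In $B_2\cap\{s_jx_d>\delta\}$ the map $W_j=U_j-P_j$ is harmonic, with $H^1$ norm at most $C\e$. So $W_j/\e$ converges locally smoothly in $B_2\cap H_j$ to a harmonic map $w_j$, with $\|w_j\|_{H^1(Q_j)}\le C$.

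To control the strip $S$, we work on vertical segments. For $x'\in B_1'$ let $\tau_1(x')$ be the largest zero of $U_1(x',\cdot)$ in $(-1,1)$, and $\tau_2(x')$ the smallest zero of $U_2(x',\cdot)$. Then $|\tau_j|\le\delta$. Let
\[
N_j=\{x\in\Omega_j\cap Q:\ s_j(x_d-\tau_j(x'))<0\}\subset S .
\]
Each vertical section of $N_j$ is a union of intervals at whose endpoints $U_j$ vanishes. Hence $\int_{N_j}\partial_dU_j=0$, that is, $|N_j|\,b_j=-\int_{N_j}\partial_dW_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bubbles}
|N_j|\le C\e^2 .
\end{equation}
We have $W_j=-\tau_jb_j$ at $x_d=\tau_j$, and the vertical segment from this point into $H_j$ lies in $\Omega_j$. Integrating $\partial_dW_j$ along it, we obtain
\begin{equation}\label{trace}
\|W_j(\cdot,s_jt)+\tau_jb_j\|_{L^2(B_1')}\le C\sqrt t\,\e\qquad\text{for }\delta\le t<1 .
\end{equation}
Divide by $\e$, pass to the limit along the sequence, and then let $t\to0$. It follows that
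\begin{equation}\label{heights}
\tau_j/\e\to\bar\tau_j\ \text{ in }L^2(B_1'),\qquad\text{where }\ w_j=-\bar\tau_j\beta_j\ \text{ on }B_1' .
\end{equation}
Let $\sigma_j(x')=\int_{-\delta}^\delta\chi_{\Omega_j}|\partial_dW_j|\,dx_d$, so that $\|\sigma_j\|_{L^2(B'_1)}\le C\e$. The same integration shows that $|U_j-P_j|+\chi_{\Omega_j}|W_j|$ is at most $C(|\tau_j|+\sigma_j)$ on $S\setminus N_j$. On $N_j$ it is at most $C\delta$. Together with \eqref{bubbles}--\eqref{heights}, this gives
\[
\int_{Q\cap\{|x_d|<t\}}\big(|U_j-P_j|^2+\chi_{\Omega_j}|W_j|^2\big)\le Ct\e^2\qquad\text{for }\delta\le t<1 .
\]
Consequently,
\begin{gather}
\e^{-1}(U_j-P_j)\to\chi_{H_j}w_j\quad\text{and}\quad\e^{-1}\chi_{\Omega_j}W_j\to\chi_{H_j}w_j\qquad\text{in }L^2(Q),\label{L2}\\
G_j:=\e^{-1}\chi_{\Omega_j}\nabla W_j\to\bar G_j:=\chi_{H_j}\nabla w_j\qquad\text{a.e.\ and weakly in }L^2(Q).\label{weak}
\end{gather}
If $I=\{1,2\}$, then $\tau_2\le\tau_1$ and $Z\cap Q=\{\tau_2\le x_d\le\tau_1\}\setminus(N_1\cup N_2)$. By \eqref{bubbles} and \eqref{heights}, for every bounded function $\psi$ of $x'$,
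\begin{equation}\label{gap}
\frac1\e\int_{Z\cap Q}\psi\to\int_{B_1'}\psi\,(\bar\tau_1-\bar\tau_2),\qquad\text{and}\qquad\bar\tau_1-\bar\tau_2\ge0 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Two vertical variations.}
Let $\psi$ be Lipschitz with compact support in $Q$. In \eqref{stat}, take $\xi=\psi e_d$ and substitute $\nabla U_j=b_j\otimes e_d+\nabla W_j$. Using $|b_j|^2=\Lambda_j+p$ and $\int_Q\partial_d\psi=0$, we get the exact identity
\begin{equation}\label{vert}
2\sum_j\int_{\Omega_j}\nabla(b_j\cdot W_j)\cdot\nabla\psi=p\int_Z\partial_d\psi+\sum_j\int_{\Omega_j}q_j(\psi),
\end{equation}
where $q_j(\psi)=|\nabla W_j|^2\partial_d\psi-2\,\partial_dW_j\cdot(\nabla W_j\nabla\psi)$. For fixed $\psi$, the right-hand side is $O(\e^2)$. So the functions $f_j:=\beta_j\cdot w_j$ satisfy
\begin{equation}\label{trans}
\sum_j\int_{Q_j}\nabla f_j\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1_0(Q).
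\end{equation}

Now fix $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{3/4}$, even in $x_d$ and independent of $x_d$ for $|x_d|\le3/4$. Let $\zeta=\max\{-\delta,\min\{x_d,\delta\}\}$. The map $W_j+\zeta b_j$ equals $U_j$ on $S$, so it vanishes on $\Gamma_j\cap Q$. As $W_j$ is harmonic in $\Omega_j$,
\[
\int_{\Omega_j}\nabla W_j:\nabla(\phi W_j)=-\int_{\Omega_j}\nabla(b_j\cdot W_j)\cdot\nabla(\phi\zeta).
\]
We combine this with \eqref{vert} for $\psi=\phi\zeta$. On $Z\cap Q\subset S$ we have $\partial_d\psi=\phi$ a.e., and
\[
q_j(\phi\zeta)=\zeta q_j(\phi)+\phi\chi_S\big(|\nabla W_j|^2-2|\partial_dW_j|^2\big)\ge-(C\delta+\phi\chi_S)|\nabla W_j|^2 .
\]
After division by $\e^2$ we obtain
\[
\sum_j\int_Q\phi\,(2-\chi_S)|G_j|^2+\frac p{\e^2}\int_Z\phi\le-2\sum_j\int_Q\frac{\chi_{\Omega_j}W_j}\e\cdot(G_j\nabla\phi)+C\delta .
\]
The right-hand side converges by \eqref{L2} and \eqref{weak}. On the left, write $2-\chi_S=(1-\chi_S)+1$. Fatou's lemma gives $\liminf\int\phi(1-\chi_S)|G_j|^2\ge\int\phi|\bar G_j|^2$. Weak convergence gives $\int\phi|G_j|^2=\int\phi|\bar G_j|^2+\int\phi|G_j-\bar G_j|^2+o(1)$. Therefore
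\begin{equation}\label{key}
\limsup\bigg(\sum_j\int_Q\phi\,|G_j-\bar G_j|^2+\frac p{\e^2}\int_Z\phi\bigg)\le-2\sum_j\int_{Q_j}\nabla w_j:\nabla(\phi w_j).
\end{equation}

\medskip
\noindent\textbf{Step 3: The limit problem.} We claim the following.
\begin{enumerate}[(a)]
\item $G_j\to\bar G_j$ strongly in $L^2(B_{3/4})$, and $\|w_j\|_{C^{1,1/2}(B_{1/4}\cap H_j)}\le C$.
\item The number $a:=\partial_df_j(0)$ does not depend on $j\in I$, and $\ell+2a\ge0$. If $I=\{1\}$, then $a=0$.
\item If $I=\{1,2\}$ and $\rho<1/4$, then $\limsup\e^{-2}(p+\e)|Z\cap B_\rho|\le C\int_{B'_\rho}(\bar\tau_1-\bar\tau_2)$.
\end{enumerate}
By \eqref{heights}, the part of $w_j$ orthogonal to $\beta_j$ vanishes on $B_1'$. It extends harmonically by odd reflection, and contributes nothing to the right-hand side of \eqref{key}. If $I=\{1\}$, then \eqref{trans} says that $f_1$ extends harmonically by even reflection. The right-hand side of \eqref{key} is then zero, and the claims follow.

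Let $I=\{1,2\}$. Put $\lambda_j=|\beta_j|^2$ and $\mu=\lambda_1\lambda_2/(\lambda_1+\lambda_2)$, so that $1/C\le\mu\le C$. On $Q_1$ define $f_2^*(x)=f_2(x',-x_d)$ and
\[
f=f_1+f_2^*,\quad z=\frac{f_2^*}{\lambda_2}-\frac{f_1}{\lambda_1},\qquad\text{so that}\qquad f_1=\frac{\lambda_1f}{\lambda_1+\lambda_2}-\mu z,\quad f_2^*=\frac{\lambda_2f}{\lambda_1+\lambda_2}+\mu z .
\]
By \eqref{trans} with even $\psi$, the function $f$ extends harmonically by even reflection. In particular $\partial_df=0$ on $B_1'$. The function $z$ is harmonic, with trace $\bar\tau_1-\bar\tau_2\ge0$. When we substitute these formulas in \eqref{key}, the mixed terms cancel and the term in $f$ vanishes. So the right-hand side of \eqref{key} equals
\begin{equation}\label{rhs}
-2\mu\int_{Q_1}\nabla z\cdot\nabla(\phi z).
\end{equation}

\emph{Case $\ell=\infty$.} Since $|Z\cap Q|/\e\le C\e/p\to0$, \eqref{gap} gives $z=0$ on $B_1'$. So $z$ extends harmonically by odd reflection, and \eqref{rhs} is zero. Claims (a)--(c) now follow from \eqref{key} and \eqref{gap}.

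\emph{Case $\ell<\infty$.} Let $\psi\in C_c^\infty(Q)$ be non-negative and independent of $x_d$ near $B_1'$. For small $\delta$ we have $\int_{\Omega_1}\partial_d\psi=-\int_{B_1'}\psi$. Also $\int\nabla|P_1|\cdot\nabla\psi=-|b_1|\int_{B_1'}\psi$. So \eqref{inward} with $e=e_d$ reads
\[
-\int_Q\big(|U_1|-|P_1|\big)\Delta\psi\le\big(|b_1|-\sqrt{\Lambda_1}\big)\int_{B_1'}\psi .
\]
The quotient $(|U_1|-|P_1|)/\e$ converges a.e.\ to $\chi_{H_1}f_1/|\beta_1|$. It is dominated by $|U_1-P_1|/\e$, so by \eqref{L2} it converges in $L^2(Q)$. Moreover, $(|b_1|-\sqrt{\Lambda_1})/\e\to\ell/(2|\beta_1|)$. Hence $2\int_{Q_1}\nabla f_1\cdot\nabla\psi\le\ell\int_{B_1'}\psi$. In terms of $u:=z-\frac\ell{2\mu}x_d$, this says that
\begin{equation}\label{super}
\int_{Q_1}\nabla u\cdot\nabla\psi\ge0 .
\end{equation}
As $u$ is harmonic, this integral depends only on the trace of $\psi$ on $B_1'$. By density, \eqref{super} holds for every $\psi\in H^1(Q_1)$ that vanishes near $\partial Q$ and has non-negative trace on $B_1'$.

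By \eqref{gap}, $p\e^{-2}\int_Z\phi\to\ell\int_{B_1'}\phi z$. Since $u=z\ge0$ on $B_1'$, \eqref{key}, \eqref{rhs} and \eqref{super} give
\[
0\le\limsup\sum_j\int_Q\phi\,|G_j-\bar G_j|^2\le-2\mu\int_{Q_1}\nabla u\cdot\nabla(\phi u)\le0 .
\]
This proves the strong convergence, and also that $\int\nabla u\cdot\nabla(\phi u)=0$. Let $v$ be as in Theorem \ref{sig}, extended by $u$ to $Q_1$. Then $v-u=\phi v-\phi u$, so $\int\nabla u\cdot\nabla(v-u)\ge0$ by \eqref{super}. Thus Theorem \ref{sig} applies to $u$. It gives $\|z\|_{C^{1,1/2}(B^+_{1/2})}\le C(1+\ell)$, and
\[
\partial_df_1=\partial_df_2=-\mu\,\partial_du-\ell/2\ge-\ell/2\qquad\text{on }B'_{1/2},
\]
which is (b).

It remains to make the bounds independent of $\ell$. For $\ell\ge1$, the function $\partial_dz/\ell$ has $C^{1/2}$ norm at most $C$ and $L^2$ norm at most $C/\ell$ in $B^+_{1/2}$. So it tends to zero uniformly as $\ell\to\infty$. Hence there is a constant $\ell_0$ such that $\partial_du<0$ on $B'_{1/2}$ whenever $\ell>\ell_0$. For such $\ell$ we have $z=u=0$ on $B'_{1/2}$; then (a) follows by odd reflection, and both sides of (c) vanish by \eqref{gap}. For $\ell\le\ell_0$, (a) is already proved, and (c) follows from \eqref{gap}.

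\medskip
\noindent\textbf{Step 4: The limit vanishes at the origin.}
Integrating \eqref{square} over $\Omega_j\cap B_r$ and using the divergence theorem, we find, for $r<1$,
\[
\Phi_I(0,r)=\frac1{r^d}\bigg(\sum_j\int_{\Omega_j\cap B_r}|\nabla W_j|^2+p|Z\cap B_r|\bigg)-p\,\omega_d+\frac1{r^{d+1}}\sum_j\int_{\Omega_j\cap\partial B_r}\big(|b_j|^2x_d^2-|W_j|^2\big).
\]
The integral of $|b_j|^2x_d^2$ over $H_j\cap\partial B_r$ is $\frac12\omega_d(\Lambda_j+p)r^{d+1}$. On $\Omega_j\setminus H_j$ we have $|x_db_j|\le|U_j-P_j|+|W_j|$. Averaging over $r\in(1/2,1)$, and using monotonicity and \eqref{L2}, we get
\[
\Phi_I(0,1/2)\le\frac{\omega_d}2\sum_j\Lambda_j+C\e^2\le\Phi_I(0,0^+)+C\e^2,
\]
where the last inequality is \eqref{dens}. Note that $x\cdot\nabla U_j-U_j=x\cdot\nabla W_j-W_j$. So \eqref{mono} and Fatou's lemma yield
\[
\int_{B_{1/2}\cap H_j}\frac{|x\cdot\nabla w_j-w_j|^2}{|x|^{d+2}}\le C .
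\]
By (a), the numerator tends to $|w_j(0)|^2$ as $x\to0$. Hence $w_j(0)=0$.

\medskip
\noindent\textbf{Step 5: A better flat solution.}
By \eqref{heights}, (a) and Step 4, the functions $\bar\tau_j$ are $C^{1,1/2}$ in $B'_{1/4}$ and vanish at $0$. If $I=\{1,2\}$, then $\bar\tau_1-\bar\tau_2$ has a minimum at $0$, and so
\begin{equation}\label{smallgap}
0\le\bar\tau_1-\bar\tau_2\le C|x'|^{3/2}\qquad\text{in }B'_{1/4}.
\end{equation}
In both cases, $\gamma:=\nabla\bar\tau_j(0)\in e_d^\perp$ does not depend on $j$. With $c_j:=\partial_dw_j(0)$, we have
\[
M_j:=\nabla w_j(0)=c_j\otimes e_d-\beta_j\otimes\gamma,\qquad\beta_j\cdot c_j=a .
\]
Define a flat solution $\tilde P$ by
\[
\tilde\nu=\frac{e_d-\e\gamma}{|e_d-\e\gamma|},\qquad\tilde p=(p+2a\e)^+,\qquad\tilde b_j=\sqrt{\Lambda_j+\tilde p}\;\frac{b_j+\e c_j}{|b_j+\e c_j|}.
\]
By (b), $\tilde p=p+2a\e+o(\e)$, and $\tilde p=0$ if $I=\{1\}$. Since $|b_j+\e c_j|^2=\Lambda_j+p+2a\e+o(\e)$, we get $\tilde b_j=b_j+\e c_j+o(\e)$. Therefore $\tilde b_j\otimes\tilde\nu=b_j\otimes e_d+\e M_j+o(\e)$, and $(\tilde P_j-P_j)/\e\to\chi_{H_j}M_jx$ boundedly and a.e.\ in $B_1$. By \eqref{L2}, (a), (c) and \eqref{smallgap},
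\[
\limsup\frac{E_I(0,\rho;\tilde P)}{\e^2}\le\frac1{\rho^d}\sum_j\int_{B_\rho\cap H_j}\bigg(\frac{|w_j-M_jx|^2}{\rho^2}+|\nabla w_j-M_j|^2\bigg)+C\rho^{1/2}\le C\rho+C\rho^{1/2}.
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Existence, (i) and (ii) are contained in Propositions \ref{exist}, \ref{lip} and \ref{blow}. To prove (iii), we relabel the phases so that $x_0\in\Gamma_1\cap\Gamma_2$. By symmetry it is enough to consider $\Gamma_1$. As in \cite{SpV,DSV}, we reach the one-phase points from the nearest point of $\Gamma_1\cap\Gamma_2$.

We work in a ball around $x_0$ that meets no $\Gamma_i$ with $i\ge3$, and in which $U$ is $L$-Lipschitz. From now on, constants may also depend on $U$ and $x_0$. Put $\alpha=\frac1{3(d+2)}$ and $\eta=\frac{2\alpha}{d+2}\le\alpha$.

\medskip
\noindent\textbf{Step 1: Points of $\Gamma_1\cap\Gamma_2$.}
By \eqref{bconv} and dominated convergence, there are a small $r_0$ and a flat solution $P$ with $E_{\{1,2\}}(x_0,r_0;P)<\e_0$. By continuity, the same inequality holds for all centers close to $x_0$. Iterating Proposition \ref{decay}, we obtain
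\begin{equation}\label{two}
E_{\{1,2\}}(\bar x,r)\le Cr^{1/3}\qquad\text{for all }r\le r_0\text{ and all }\bar x\in\Gamma_1\cap\Gamma_2\text{ close to }x_0 .
\end{equation}

\medskip
\noindent\textbf{Step 2: All points of $\Gamma_1$.}
We claim that for every $x\in\Gamma_1$ close to $x_0$, and every $r\le r_0/4$, there is a unit vector $\nu=\nu(x,r)$ such that, in $B_r(x)$,
\begin{equation}\label{reif}
\{y:(y-x)\cdot\nu>Cr^{1+\eta}\}\subset\Omega_1\subset\{y:(y-x)\cdot\nu>-Cr^{1+\eta}\}.
\end{equation}
Let $\bar x$ be a point of $\Gamma_1\cap\Gamma_2$ nearest to $x$, and let $\rho=|x-\bar x|\le|x-x_0|$. For $r\ge\rho$, let $P$ be optimal for $E_{\{1,2\}}(\bar x,4r)$. Lemma \ref{flat} and \eqref{two} give $|(x-\bar x)\cdot\nu|\le Cr^{1+\alpha}$. They also give \eqref{reif}, and
\begin{equation}\label{moved}
\sup_{B_r(x)}|U_1-P_1(\cdot-x)|\le Cr^{1+\alpha},\qquad\fint_{B_r(x)}\chi_{\Omega_1}|\nabla U_1-b_1\otimes\nu|^2\le Cr^{1/3}.
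\end{equation}

Suppose now that $\rho>0$, and take $r=\rho$ above. The set $\{1\}$ is isolated in $B_\rho(x)$. We use \eqref{stat} with $I=\{1\}$ and $\xi=\psi\nu$, where $\psi(y)=(\rho-2|y-x|)^+$. If $\nabla U_1$ were equal to $b_1\otimes\nu$, the integrand would be $-p\,\partial_\nu\psi$. So \eqref{moved} gives
\[
p\,\bigg|\int_{\Omega_1}\partial_\nu\psi\bigg|\le C\rho^{d+1/6}.
\]
By \eqref{reif}, the absolute value of this integral is at least $c\rho^d$ when $\rho$ is small. Hence $p\le C\rho^{1/6}$. Rescaling $b_1$ to length $\sqrt{\Lambda_1}$ in \eqref{moved}, we find $E_{\{1\}}(x,\rho)\le C\rho^{2\alpha}$. This is less than $\e_0$ for $x$ close to $x_0$. By Proposition \ref{decay} with $I=\{1\}$,
\[
E_{\{1\}}(x,r)\le C\rho^{2\alpha}(r/\rho)^{1/3}\le Cr^{2\alpha}\qquad\text{for }r\le\rho .
\]
Lemma \ref{flat} now gives \eqref{reif} for $r\le\rho/2$. For $\rho/2<r<\rho$ we take $\nu(x,r)=\nu(x,\rho)$.

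\medskip
\noindent\textbf{Step 3: Conclusion.}
Let $x,y\in\Gamma_1$ be close to $x_0$. Comparing the inclusions \eqref{reif} in two balls $B_{r/2}(y)\subset B_r(x)$, we see that $|\nu(x,r)-\nu(y,r/2)|\le Cr^\eta$. Taking $y=x$ and summing over dyadic radii, we find a unit vector $\nu(x)$ with $|\nu(x,r)-\nu(x)|\le Cr^\eta$ for all dyadic $r$. Taking $r$ comparable to $|x-y|$, we then get
\begin{equation}\label{normal}
|\nu(x)-\nu(y)|\le C|x-y|^\eta,\qquad|(y-x)\cdot\nu(x)|\le C|x-y|^{1+\eta}.
\end{equation}
Choose coordinates in which $\nu(x_0)=e_d$, and a small cylinder centered at $x_0$. By \eqref{reif}, each vertical segment of the cylinder meets $\Gamma_1$. By \eqref{normal}, it does so exactly once, and the resulting graph is Lipschitz and differentiable, with unit normal $\nu(x)$ at $x$. This normal is $\eta$-H\"older continuous, so the graph is of class $C^{1,\eta}$. \qed

\end{document}
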